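\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{GRC}{Good Reduction Criterion}
\newtheorem*{GMT}{Geometric Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
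\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{Im}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\Qbar{\overline{\Q}}
\def\Jbar{\overline{J}}
\def\Ac{\mathcal{A}}
\def\Dc{\mathcal{D}}
\def\Kc{\mathcal{K}}
\def\Oc{\mathcal{O}}
\def\Pc{\mathcal{P}}
\def\Yc{\mathcal{Y}}
\def\pf{\mathfrak{p}}
\def\af{\mathfrak{a}}
\def\defi{\textsf}

\begin{document}

\title{Curves of genus 3 with complex multiplication and good reduction everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habegger and Pazuki asked whether the curves of genus $3$ over $\Qbar$ with complex multiplication and good reduction everywhere form a finite, or at least a Zariski non-dense, subset of the moduli space. We show that they are dense, even in the complex topology. This remains true if the Jacobian is required to be isomorphic to a product of elliptic curves with multiplication by the ring of integers of a single imaginary quadratic field. The curves come from Heegner points on modular curves in $\Ac_3$ that avoid the locus of polarized products. We construct these modular curves by gluing three isogenous elliptic curves along torsion subgroups of coprime orders. As an example, we obtain such a curve for every imaginary quadratic field in which $2$ splits.
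\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Serre and Tate \cite{ST}, an abelian variety over $\Qbar$ with complex multiplication (CM) has good reduction at every place. A curve $C$ whose Jacobian has CM need not share this property. At a place $\pf$ there may be a non-trivial decomposition
\begin{equation}\label{eq:product}
  \Jac(C) \bmod \pf \;\cong\; A_1 \times A_2
\end{equation}
of principally polarized abelian varieties, and then $C$ has bad reduction at $\pf$. A CM curve of genus $g$ therefore has good reduction everywhere exactly when its point in the moduli space $\Ac_g$ is integral with respect to the locus of products. This article studies how many such curves there are in genus $3$.

\subsection*{Previous work}

In genus $2$, Habegger and Pazuki \cite[Theorem 1.1]{HP} proved a finiteness theorem. For a fixed real quadratic field $F$, only finitely many curves have good reduction everywhere and a Jacobian whose endomorphism ring is the maximal order of a cyclic quartic CM field containing $F$. An explicit version under GRH is given in \cite{FLL}. The analogue in genus $1$ is the finiteness of the singular moduli that are units \cite{Hab}.

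At the end of their introduction, Habegger and Pazuki turn to genus $3$ and ask ``whether the set of CM points that come from genus $3$ curves with good reduction everywhere is Zariski non-dense in $\Ac_3$ or perhaps even finite''. They also propose two variants. In the first, the CM field contains a fixed totally real cubic field. In the second, bad reduction is allowed above a fixed finite set of primes.

The literature in genus $3$ bounds or determines the bad primes of a given CM curve \cite{BCL,KLL,IKL}, following the work of Goren and Lauter \cite{GL} in genus $2$. Individual CM curves with good reduction everywhere are known, the Klein quartic being the classical one \cite{Elk}. We know of no earlier answer to either part of the question.

\subsection*{Results in this paper}

We answer both parts in the negative. The following theorem is proved in Section \ref{sec:density}.

\begin{MT}
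Consider the smooth curves $C$ of genus $3$ over $\Qbar$ with the following properties.
\begin{enumerate}
  \item $C$ has good reduction everywhere.
  \item There is an imaginary quadratic field $K$ such that $\Jac(C)$, without its polarization, is isomorphic to a product of three elliptic curves with endomorphism ring $\Oc_K$.
\end{enumerate}
The Jacobians of these curves are dense in $\Ac_3(\C)$ for the complex topology. In particular, they are Zariski dense in $\Ac_3$.
\end{MT}

The field $K$ varies with the curve. The Jacobians in the theorem are not simple, and we prove nothing about the narrower question in which only simple Jacobians are admitted.

\subsection*{Applications}

The Main Theorem immediately rules out finiteness and non-density in genus $3$ when bad reduction is allowed above a finite set of primes.

It also applies to the variant with a fixed totally real cubic field $F$. For every $F$, the curves with good reduction everywhere and CM by a sextic CM field containing $F$ are dense (Corollary \ref{cor:cubic}). Here the order that acts is unrestricted. If one insists on the maximal order of the sextic field, we show that finiteness still fails for a cubic field of discriminant $940$ (Example \ref{ex:940}). We do not decide this last version for arbitrary $F$.

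\subsection*{Outline}

The locus of products is a divisor in $\Ac_2$, but it has codimension $2$ in $\Ac_3$. There is thus room for a modular curve in $\Ac_3$ to miss it. For a positive definite symmetric matrix $Q \in M_3(\Q)$ and $\tau$ in the upper half-plane $\HH$, let
\begin{equation}\label{eq:JQ}
  J(Q,\tau) = \C^3/\Lambda(Q,\tau), \qquad \Lambda(Q,\tau) = \Z^3 + \tau Q\Z^3,
\end{equation}
be the principally polarized abelian threefold with period matrix $\tau Q$. We call $Q$ \defi{admissible} if $J(Q,\tau)$ is indecomposable for all $\tau \in \HH$. Section \ref{sec:criteria} proves the following as Theorem \ref{thm:criterion}.

\begin{GRC}
Let $Q$ be integral and admissible, of level $N$. There is a finite set of primes $S_Q$ with the following property. If $\tau$ is a Heegner point of level $N$ and all primes in $S_Q$ split in $\Q(\tau)$, then $J(Q,\tau)$ is the Jacobian of a curve with good reduction everywhere.
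\end{GRC}

The set $S_Q$ consists of the primes modulo which the modular curve meets the locus of products. At these primes our Heegner points have ordinary reduction, so they acquire no new endomorphisms.

Admissibility is a condition on all $\tau$ at once, and the main task is to find enough matrices that satisfy it. This is done in Section \ref{sec:gluing}, whose outcome is Theorem \ref{thm:admissible}.

\begin{GMT}
The admissible matrices are dense in the cone of real positive definite symmetric $3 \times 3$ matrices.
\end{GMT}

The construction glues elliptic curves along their torsion, a technique that goes back to Frey and Kani \cite{FK} and that is used for three elliptic curves in \cite{HLP}. We glue three isogenous elliptic curves in pairs, along torsion of three large coprime orders. The choice of these orders excludes elliptic curves of small degree inside the sum of any two of the three. The choice of the isogenies excludes those that project onto all three.

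Section \ref{sec:density} combines the two results and gives examples.

\subsection*{Notations and conventions}

We take $\Qbar \subset \C$. A \defi{place} is a non-archimedean place of $\Qbar$. Good reduction at a place means good reduction over some number field of definition, and \defi{everywhere} means at all places. Reductions and endomorphism rings are geometric, and $\End^0 = \End \otimes \Q$.

We write $\Ac_g$ for the coarse moduli scheme of principally polarized abelian varieties of dimension $g$. It is of finite type over $\Z$ \cite[Theorem 7.10]{MFK}. An endomorphism is \defi{symmetric} if it is fixed by the Rosati involution. A principally polarized abelian variety is \defi{decomposable} if it is a polarized product of two non-zero factors, or equivalently if it has a symmetric idempotent endomorphism other than $0$ and $1$.

The cone of real positive definite symmetric $3\times 3$ matrices is denoted by $\Pc$, and $Q$ always denotes a rational point of $\Pc$. The Riemann form on the lattice \eqref{eq:JQ} is
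\begin{equation}\label{eq:riemann}
  \langle x + \tau Q y,\; x' + \tau Q y' \rangle = x \cdot y' - x' \cdot y .
\end{equation}
It is the imaginary part of the Hermitian form $H(u,v) = \overline{u}^{\,t} Q^{-1} v / \im \tau$. Since $J(cQ,\tau) = J(Q,c\tau)$ for $c \in \Q_{>0}$, admissibility is invariant under scaling.

\section{Criteria for good reduction}\label{sec:criteria}

\subsection{Products and bad reduction}

We start with two standard facts.

\begin{lemma}\label{lem:curve}
Let $J$ be an indecomposable principally polarized abelian threefold over $\Qbar$. Then $J$ is the Jacobian of a smooth curve $C$ over $\Qbar$. If $J$ has good and indecomposable reduction at a place $\pf$, then $C$ has good reduction at $\pf$.
\end{lemma}

\begin{proof}
The first statement is the theorem of Oort and Ueno \cite{OU}. Let $\overline{C}$ be the stable reduction of $C$ at $\pf$ \cite{DM}. The reduction of $J$ is $\operatorname{Pic}^0(\overline{C})$, by \cite[\S 9.7]{BLR}. As this is an abelian variety, $\overline{C}$ is a tree of smooth curves, and the reduction of $J$ is the polarized product of their Jacobians. If $\overline{C}$ were singular, the tree would have at least two leaves. These have positive genus by stability, so the reduction of $J$ would be decomposable.
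\end{proof}

\begin{lemma}\label{lem:closed}
The locus $\Dc \subset \Ac_3$ of decomposable threefolds is closed.
\end{lemma}

\begin{proof}
The set $\Dc$ is the image of the product morphism $\Ac_1 \times \Ac_2 \to \Ac_3$, so it is constructible. It remains to see that it is stable under specialization. Any specialization in $\Ac_3$ is realized by a principally polarized abelian scheme over a discrete valuation ring. After a finite extension, all endomorphisms of the geometric generic fiber extend to this scheme. Reduction of endomorphisms is injective and commutes with the Rosati involution, so a non-trivial symmetric idempotent reduces to another one.
\end{proof}

\subsection{Modular curves attached to ternary forms}

For the rest of this section $Q$ is integral. Its \defi{level} is the least integer $N \geq 1$ for which $NQ^{-1}$ is integral. Let $Y_Q \subset \Ac_3(\C)$ be the set of points $J(Q,\tau)$ with $\tau \in \HH$.

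\begin{lemma}\label{lem:YQ}
The set $Y_Q$ is a closed algebraic curve in $\Ac_3(\C)$, and it is defined over $\Qbar$.
\end{lemma}

\begin{proof}
For $\gamma = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in \Gamma_0(N)$, the block matrix $\left(\begin{smallmatrix} a & bQ \\ cQ^{-1} & d \end{smallmatrix}\right)$ lies in $\Sp_6(\Z)$ and sends $\tau Q$ to $\gamma(\tau)Q$. We obtain a holomorphic map $\Gamma_0(N) \backslash \HH \to \Ac_3(\C)$ with image $Y_Q$. It is algebraic by Borel's theorem \cite{Bor}, applied after adding a level structure.

This map is also proper. The minimum of $H(u,u)$ over the non-zero lattice vectors is a positive continuous function on $\Ac_3(\C)$. For $z \in \Z + \tau\Z$ the vector $u = (Nz,0,0)$ lies in $\Lambda(Q,\tau)$, and
\begin{equation}
  H(u,u) = N^2 (Q^{-1})_{11}\, |z|^2 / \im \tau .
\end{equation}
The minimum of $|z|^2/\im\tau$ over $z \neq 0$ tends to $0$ as $\tau$ approaches a cusp, which proves properness.

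So $Y_Q$ is a closed irreducible curve. It contains infinitely many CM points, and these are algebraic. It is therefore defined over $\Qbar$.
\end{proof}

\subsection{Heegner points}

\begin{definition}
A \defi{Heegner point of level $N$} is a root $\tau \in \HH$ of a polynomial $aX^2 + bX + c \in \Z[X]$ such that $N$ divides $a$ and $b^2 - 4ac$ is the discriminant of the field $\Q(\tau)$.
\end{definition}

\begin{lemma}\label{lem:heegner}
Let $\tau$ be a Heegner point of level $N$, let $K = \Q(\tau)$, and let $J = J(Q,\tau)$. Then $J$ is isomorphic, without its polarization, to a product of three elliptic curves with endomorphism ring $\Oc_K$. Moreover, $\End(J)$ is a maximal order in $M_3(K)$.
\end{lemma}

\begin{proof}
We have $\Oc_K = \Z[a\tau]$. For $x,y \in \Z^3$, the vectors
\begin{equation}
  a\tau \cdot x = \tau Q (aQ^{-1}x), \qquad a\tau \cdot \tau Q y = -cQy - \tau Q (by)
\end{equation}
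lie in $\Lambda = \Lambda(Q,\tau)$. So $\Lambda$ is an $\Oc_K$-lattice in $K^3$. By the theorem of Steinitz, $\Lambda = \af_1 f_1 \oplus \af_2 f_2 \oplus \af_3 f_3$ for fractional ideals $\af_i$ and a basis $f_1,f_2,f_3$ of $K^3$. Hence $J \cong \prod_i \C/\af_i$. Finally, $\End(J) = \End_{\Oc_K}(\Lambda)$, and the endomorphism ring of a lattice over a Dedekind domain is a maximal order \cite[\S 21]{Rei}.
\end{proof}

In particular, $J$ and its polarization are defined over $\Qbar$, and $J$ has good reduction everywhere by \cite{ST}. The next statement is a form of Serre's dictionary between Hermitian modules and polarized products of ordinary elliptic curves \cite[Appendice]{Lau}.

\begin{proposition}\label{prop:split}
In the situation of Lemma \ref{lem:heegner}, suppose that $J$ is indecomposable and that $p$ splits in $K$. Then the reduction $\Jbar$ at any place above $p$ is indecomposable.
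\end{proposition}

\begin{proof}
The three elliptic factors of $J$ are isogenous. By Deuring's theorem \cite[Chapter 13, Theorem 12]{Lang}, their reductions are ordinary with endomorphism algebra $K$. Hence $\End^0(\Jbar) \cong M_3(K)$, and the injection $\End^0(J) \to \End^0(\Jbar)$ is an isomorphism. The order $\End(\Jbar)$ contains the maximal order $\End(J)$, so the two are equal. The Rosati involutions correspond. Every symmetric idempotent of $\Jbar$ therefore comes from one of $J$, and so is trivial.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $Q$ be integral and admissible, of level $N$. There is a finite set of primes $S_Q$ such that the following holds. If $\tau$ is a Heegner point of level $N$ and all primes in $S_Q$ split in $\Q(\tau)$, then $J(Q,\tau)$ is the Jacobian of a smooth curve over $\Qbar$ with good reduction everywhere.
\end{theorem}

\begin{proof}
Let $\Yc$ be the Zariski closure of the image of $Y_Q$ in the $\Z$-scheme $\Ac_3$. By Lemma \ref{lem:YQ}, the set $\Yc(\C)$ is the union of the finitely many Galois conjugates of $Y_Q$. Since $Q$ is admissible and decomposability is Galois invariant, $\Yc \cap \Dc$ has empty generic fiber. This intersection is closed by Lemma \ref{lem:closed}, so its image in $\Spec \Z$ is constructible by Chevalley's theorem. The image misses the generic point, so it is a finite set of primes. We call it $S_Q$.

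Let $\tau$ be as in the statement, and let $\Jbar$ be the reduction of $J = J(Q,\tau)$ at a place above a prime $p$. The moduli point of $\Jbar$ is a specialization of that of $J$, so it lies in $\Yc$. If $p \notin S_Q$, then it does not lie in $\Dc$. If $p \in S_Q$, then $p$ splits in $\Q(\tau)$, and Proposition \ref{prop:split} applies. In both cases $\Jbar$ is indecomposable. We conclude by Lemma \ref{lem:curve}.
\end{proof}

The points to which the theorem applies are dense in $\HH$. This follows from an elementary sieve.

\begin{lemma}\label{lem:sieve}
Let $M$ be an even positive integer. The Heegner points $\tau$ of level $M$ for which all prime divisors of $M$ split in $\Q(\tau)$ are dense in $\HH$.
\end{lemma}

\begin{proof}
Let $\tau_0 \in \HH$ be a root of the real polynomial $X^2 + b_0X + c_0$. Fix $\eta > 0$ with $b_0^2 < 4(c_0 - \eta)$. Let $a$ be a large power of $M$, and choose $b \equiv 1 \bmod M$ with $|b - b_0a| \leq M$. Consider the integers $c$ with $|c - c_0a| < \eta a$. Their number $R$ is at least $2\eta a - 1$.

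For large $a$, each of these gives a negative integer $\Delta = b^2 - 4ac$ with $|\Delta| \leq \kappa^2 a^2$, where $\kappa^2 = 4(c_0+\eta)$. We have $\Delta \equiv 1 \bmod 8$ and $\Delta \equiv 1 \bmod M$. So every prime divisor of $M$ is prime to $\Delta$ and splits in $\Q(\sqrt{\Delta})$.

If $p \nmid M$, then $p \nmid 4a$, so $p^2$ divides $\Delta$ for only one class of $c$ modulo $p^2$. The number of $c$ for which $\Delta$ is not squarefree is therefore at most
\begin{equation}
  \sum_{p \leq \kappa a} \Bigl( \frac{R}{p^2} + 1 \Bigr) \leq \frac{R}{2} + \pi(\kappa a).
\end{equation}
This is less than $R$ for large $a$, since $\pi(\kappa a) = o(a)$. Hence some $\Delta$ is squarefree, and then it is a field discriminant. The corresponding root $\tau \in \HH$ of $aX^2 + bX + c$ has the required properties. It is arbitrarily close to $\tau_0$ if $\eta$ is small and $a$ is large.
\end{proof}

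\section{Admissible forms via gluing}\label{sec:gluing}

\subsection{Elliptic curves of small degree}

We will prove a quantitative form of admissibility that is stable under isogenies of bounded degree. In this section $Q$ need not be integral.

\begin{definition}
An \defi{elliptic pair} in $\Lambda(Q,\tau)$ is a pair $(u,v)$ of non-zero lattice vectors with $v = \sigma u$ for some $\sigma \in \HH$. Its \defi{degree} is the positive integer $\langle u,v \rangle = H(u,u) \im \sigma$. We let $\delta(Q)$ be the least degree of an elliptic pair in $\Lambda(Q,\tau)$, as $\tau$ ranges over $\HH$.
\end{definition}

A decomposable threefold has a principally polarized factor of dimension $1$. An oriented basis of the lattice of that factor is an elliptic pair of degree $1$. Hence
\begin{equation}\label{eq:deltaadm}
  \delta(Q) > 1 \quad \Longrightarrow \quad Q \text{ is admissible}.
\end{equation}

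For $h \in \GL_3(\Q)$, the $\C$-linear map $h^{-1}$ gives an isomorphism
\begin{equation}\label{eq:change}
  \Lambda(hQh^t,\tau) \xrightarrow{\ \sim\ } L + \tau Q L^{\vee}, \qquad L = h^{-1}\Z^3, \quad L^{\vee} = h^t\Z^3 .
\end{equation}
Here $L^{\vee}$ is the dual of $L$ for the dot product. The Riemann form on the right-hand side is again given by \eqref{eq:riemann}, now with $x,x' \in L$ and $y,y' \in L^{\vee}$.

\begin{lemma}\label{lem:hecke}
Let $h \in \GL_3(\Q)$, and let $c$ be a positive integer such that $ch$ and $ch^{-1}$ are integral. Then $\delta(hQh^t) \geq \delta(Q)/c^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:change}, the map $ch^{-1}$ sends $\Lambda(hQh^t,\tau)$ into $\Lambda(Q,\tau)$. It sends elliptic pairs to elliptic pairs and multiplies their degrees by $c^2$.
\end{proof}

\subsection{The gluing lattice}

Fix an integer $m \geq 1$. We will construct a matrix $Q_m$ with $\delta(Q_m) > m$. Put $q = 4m+1$ and
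\begin{equation}
  n_1 = q^3, \qquad n_2 = q^3 + 1, \qquad n_3 = q^3 + q + 1, \qquad n = n_1n_2n_3 .
\end{equation}

\begin{lemma}\label{lem:orders}
The integers $n_i$ are pairwise coprime. If $\{i,j,l\} = \{1,2,3\}$, then the equation $kn_l = s n_i + s' n_j$ has no solution in integers with $1 \leq k \leq m$ and $s,s' \geq 0$.
\end{lemma}

\begin{proof}
Coprimality is clear from the differences $n_2 - n_1 = 1$, $n_3 - n_2 = q$ and $n_3 - n_1 = q+1$. The ratio of any two of the $n_i$ is less than $2$. A solution would therefore give a non-trivial relation $c_1n_1 + c_2n_2 + c_3n_3 = 0$ with $|c_i| \leq 2m$, that is,
\begin{equation}
  (c_1+c_2+c_3)q^3 + c_3q + (c_2+c_3) = 0 .
\end{equation}
Then $q$ divides $c_2 + c_3$, so $c_2 + c_3 = 0$. Next $q^2$ divides $c_3$, so $c_3 = 0$. Hence all $c_i$ vanish, a contradiction.
\end{proof}

Let $w_1,w_2,w_3$ be the columns of the symmetric matrix
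\begin{equation}\label{eq:W}
  W = \begin{pmatrix} 0 & 1 & 1 \\ 1 & 0 & 1 \\ 1 & 1 & 0 \end{pmatrix},
\end{equation}
which has determinant $2$. Let $U = \diag(n_1,n_2,n_3)$ and $D = \diag(r_1,r_2,r_3)$, where $r_1 = 1$ and where $r_2,r_3 \in \Q_{>0}$ will be chosen later. Define
\begin{equation}\label{eq:Qm}
  Q_m = U W^{-1} D\, W^{-1} U .
\end{equation}
By \eqref{eq:change} with $h = UW^{-1}$, we can identify $\Lambda(Q_m,\tau)$ with $L + \tau D L^{\vee}$, where
\begin{equation}\label{eq:L}
  L = \bigoplus_{i=1}^3 \Z\, \frac{w_i}{n_i} \subset \frac{1}{n}\Z^3, \qquad
  L^{\vee} = \{ y \in \Q^3 : w_i \cdot y \in n_i\Z \text{ for all } i \} \subset \frac{1}{2}\Z^3 .
\end{equation}

\begin{remark}
The coordinate axes define three isogenous elliptic curves $E_1,E_2,E_3$ in $J(Q_m,\tau)$. Away from the prime $2$, this threefold is obtained from their product by gluing $E_i$ to $E_j$ along the $n_l$-torsion, for $\{i,j,l\} = \{1,2,3\}$. We will only use the description \eqref{eq:L}.
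\end{remark}

Suppose that $(u,v)$ is an elliptic pair in $L + \tau DL^{\vee}$ of degree $k \leq m$, with $v = \sigma u$. Write $u = x + \tau Dy$ and $v = x' + \tau Dy'$, and put
\begin{equation}
  t_i = x_iy_i' - x_i'y_i .
\end{equation}
Computing $\im(\overline{u}_i v_i)$ in two ways gives $r_i t_i \im\tau = |u_i|^2 \im\sigma$. Thus
\begin{equation}\label{eq:ti}
  t_i = \frac{|u_i|^2}{r_i} \cdot \frac{\im\sigma}{\im\tau} \geq 0, \qquad t_1 + t_2 + t_3 = k .
\end{equation}

\begin{proposition}\label{prop:planes}
Whatever the values of $r_2$, $r_3$ and $\tau$, the numbers $t_1,t_2,t_3$ lie in the finite set
\begin{equation}
  T = \Bigl\{ \frac{j}{2n} : j \in \Z,\ 1 \leq j \leq 2nm \Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
In view of \eqref{eq:L} and \eqref{eq:ti}, we need only show that no $t_i$ vanishes. The description \eqref{eq:L} and Lemma \ref{lem:orders} are invariant under simultaneous permutations of the coordinates and of the $n_i$. So it is enough to exclude $t_3 = 0$.

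If $t_3 = 0$, then $u_3 = v_3 = 0$ by \eqref{eq:ti}, and hence $x_3 = y_3 = x_3' = y_3' = 0$. Write $x = \sum_i c_iw_i/n_i$ with $c_i \in \Z$, so that
\begin{equation}
  x_1 = \frac{c_2}{n_2} + \frac{c_3}{n_3}, \qquad x_2 = \frac{c_1}{n_1} + \frac{c_3}{n_3}, \qquad x_3 = \frac{c_1}{n_1} + \frac{c_2}{n_2}.
\end{equation}
Since $x_3 = 0$ and $n_1,n_2$ are coprime, $c_1/n_1$ and $c_2/n_2$ are integers. Hence $x_1,x_2 \in n_3^{-1}\Z$. Since $y_3 = 0$, we also have $y_1 = w_2 \cdot y \in n_2\Z$ and $y_2 = w_1 \cdot y \in n_1\Z$.

The same holds for $x'$ and $y'$. Therefore $t_1 = sn_2/n_3$ and $t_2 = s'n_1/n_3$ with integers $s,s' \geq 0$. This gives $kn_3 = sn_2 + s'n_1$, which contradicts Lemma \ref{lem:orders}.
\end{proof}

\subsection{Choice of the isogenies}

We choose $r_2$ first and $r_3$ afterwards. Note that all elements of $T$ are $\ell$-adic units for any prime $\ell > 2nm$.

Take a prime $\ell_2 > 2nm$, and put $r_2 = \ell_2/(\ell_2 - 1)$. Consider the polynomials $X^2 - sX + \nu$ with
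\begin{equation}\label{eq:polys}
  \nu = \frac{r_2t'}{t}, \qquad s \in \frac{1}{2n(\ell_2-1)t}\,\Z, \qquad s^2 < 4\nu, \qquad t,t' \in T .
\end{equation}
There are finitely many of these. Let $\Kc$ be the finite set of imaginary quadratic fields that they define.

By Dirichlet's theorem there is a prime $\ell_3 > 2nm$ that is congruent to $-1$ modulo the discriminant of every field in $\Kc$. The character of an imaginary quadratic field is odd, so $\ell_3$ is inert in all these fields. Put $r_3 = \ell_3/(\ell_3 - 1)$.

\begin{proposition}\label{prop:delta}
With these choices we have $\delta(Q_m) > m$.
\end{proposition}

\begin{proof}
Suppose that for some $\tau$ there is an elliptic pair $(u,v)$ of degree at most $m$, and keep the notation above. By Proposition \ref{prop:planes} all $t_i$ lie in $T$, so that all $u_i$ are non-zero. For $i = 2,3$, let
\begin{equation}
  \alpha_i = u_i/u_1 = v_i/v_1 .
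\end{equation}
By \eqref{eq:ti} we have $|\alpha_i|^2 = r_it_i/t_1$. This is a rational number of $\ell_i$-adic valuation $1$.

Since $t_1 \neq 0$, the numbers $u_1,v_1$ form a $\Q$-basis of $V = \Q + \Q\tau$. Multiplication by $\alpha_i$ sends this basis to $u_i,v_i \in V$, so it preserves $V$. In particular, $\alpha_2$ and $\alpha_3$ lie in $V$. As $|\alpha_2|^2$ is not a square in $\Q$, we have $\alpha_2 \notin \Q$. It follows that $V = \Q + \Q\alpha_2$ is an imaginary quadratic field $K$.

In the basis $1,\tau$ of $K$, multiplication by $\alpha_2$ has the matrix
\begin{equation}
  \begin{pmatrix} x_2 & x_2' \\ r_2y_2 & r_2y_2' \end{pmatrix}
  \begin{pmatrix} x_1 & x_1' \\ y_1 & y_1' \end{pmatrix}^{-1} .
\end{equation}
Its trace is
\begin{equation}
  \frac{x_2y_1' - x_2'y_1 + r_2(x_1y_2' - x_1'y_2)}{t_1} \in \frac{1}{2n(\ell_2-1)t_1}\,\Z ,
\end{equation}
and its determinant is $r_2t_2/t_1$. So the minimal polynomial of $\alpha_2$ is one of the polynomials \eqref{eq:polys}, and $K \in \Kc$.

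The prime $\ell_3$ is thus inert in $K$, and the norm of any element of $K^*$ has even $\ell_3$-adic valuation. But $\alpha_3 \in K$ has norm $|\alpha_3|^2$, whose valuation is $1$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:admissible}
The admissible matrices are dense in $\Pc$.
\end{theorem}

\begin{proof}
Let $m$ tend to infinity, and recall that $q = 4m+1$. Then $q^{-3}U$ and $D$ tend to the identity matrix, so \eqref{eq:Qm} gives
\begin{equation}
  q^{-6}Q_m \longrightarrow W^{-2} \in \Pc .
\end{equation}
Fix $h \in \GL_3(\Q)$, and let $c$ be as in Lemma \ref{lem:hecke}. For $m \geq c^2$, that lemma and Proposition \ref{prop:delta} show that $\delta(hQ_mh^t) > 1$. By \eqref{eq:deltaadm} and invariance under scaling, $q^{-6}hQ_mh^t$ is then admissible. So $hW^{-2}h^t$ is a limit of admissible matrices.

Such limits are dense in $\Pc$, because $\GL_3(\R)$ acts transitively on $\Pc$ and contains $\GL_3(\Q)$ as a dense subgroup.
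\end{proof}

\begin{remark}
For admissible $Q$, the modular curve $Y_Q$ consists entirely of Jacobians of smooth curves. This does not conflict with the restrictions on Shimura curves in $\mathcal{M}_g$ proved in \cite{MVZ}, which concern families of curves over an unramified cover of the Shimura curve. The Torelli morphism of stacks is ramified along the hyperelliptic locus, and in general a family of curves exists only over a ramified cover of $Y_Q$.
\end{remark}

\section{Density and examples}\label{sec:density}

\subsection{Proof of the Main Theorem}

Let $\Omega$ be the closure, in the Siegel upper half-space $\HH_3$, of the set of all period matrices of the curves produced by Theorem \ref{thm:criterion}. These curves have good reduction everywhere, and by Lemma \ref{lem:heegner} their Jacobians have the form required in the Main Theorem. It is therefore enough to show that $\Omega = \HH_3$.

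Let $Q$ be integral and admissible, of level $N$. Apply Lemma \ref{lem:sieve} with $M = 2N\prod_{p \in S_Q} p$. It shows that Theorem \ref{thm:criterion} applies to a dense set of $\tau \in \HH$. Hence $\tau Q \in \Omega$ for all $\tau \in \HH$. By scaling, the same is true for every admissible $Q$. Theorem \ref{thm:admissible} now gives
\begin{equation}\label{eq:tauY}
  \tau Y \in \Omega \qquad \text{for all } \tau \in \HH \text{ and all } Y \in \Pc .
\end{equation}

The set $\Omega$ is stable under $\Sp_6(\Z)$, and in particular under translation by the lattice $\Sym_3(\Z)$ of integral symmetric matrices. Let $Y \in \Pc$ be such that its six entries on and above the diagonal are linearly independent over $\Q$. By Kronecker's theorem, $\R Y + \Sym_3(\Z)$ is dense in $\Sym_3(\R)$. Taking $\tau = s + i$ with $s \in \R$ in \eqref{eq:tauY}, we find that
\begin{equation}
  \Sym_3(\R) + iY \subset \Omega .
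\end{equation}
Such matrices $Y$ are dense in $\Pc$. Hence $\Omega = \HH_3$. \qed

\begin{corollary}\label{cor:cubic}
Let $F$ be a totally real cubic field. Consider the curves $C$ of genus $3$ over $\Qbar$ with good reduction everywhere for which $\End^0(\Jac(C))$ contains a sextic CM field that contains $F$ and on which the Rosati involution is complex conjugation. Their Jacobians are dense in $\Ac_3(\C)$.
\end{corollary}

\begin{proof}
We show that each Jacobian $J = J(Q,\tau)$ used above has this property, with the sextic CM field $FK$, where $K = \Q(\tau)$. The Rosati involution on $\End^0(J) = M_3(K)$ is the adjoint involution of the positive definite Hermitian form $\overline{u}^{\,t}Q^{-1}v$ on $K^3$.

For $\lambda \in \Q_{>0}$, the form $\Tr_{FK/K}(\lambda\overline{x}y)$ on $FK$ is also positive definite of rank $3$, and its determinant is $\lambda^3\disc(F)$. With $\lambda = \disc(F)/\det(Q)$, the two determinants agree modulo squares. By Landherr's theorem, a Hermitian form over $K$ is determined by its rank, its signature, and its determinant modulo norms \cite[Chapter 10]{Sch}. The two forms are therefore isometric. An isometry transports the multiplication by $FK$ to $K^3$, and the adjoint of multiplication by $x$ is multiplication by $\overline{x}$.
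\end{proof}

\subsection{Examples}

The matrices $Q_m$ have large level. There is also a small admissible matrix for which the criterion can be made explicit.

\begin{example}\label{ex:A3}
With $W$ as in \eqref{eq:W}, let
\begin{equation}
  Q = W^2 = \begin{pmatrix} 2 & 1 & 1 \\ 1 & 2 & 1 \\ 1 & 1 & 2 \end{pmatrix},
\end{equation}
which has level $4$. Let $K$ be any imaginary quadratic field in which $2$ splits. Its discriminant satisfies $\Delta \equiv 1 \bmod 8$, so there is a $b \in \{1,3\}$ with $b^2 \equiv \Delta \bmod 16$. Then $\tau = (-b+\sqrt{\Delta})/8$ is a Heegner point of level $4$. We claim that $J = J(Q,\tau)$ is the Jacobian of a curve with good reduction everywhere.

By Lemma \ref{lem:curve} and Proposition \ref{prop:split}, it suffices to show that $J$ and its reductions above odd primes are indecomposable. (For the reduction at odd primes of quartics with symmetries of this kind, see also \cite{BCK}.) By \eqref{eq:change} with $h = W$, the lattice of $J$ is $\Lambda = L + \tau L^{\vee}$, where
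\begin{equation}
  L = \Z^3 + \Z\bigl(\tfrac12,\tfrac12,\tfrac12\bigr), \qquad L^{\vee} = \{ y \in \Z^3 : y_1 + y_2 + y_3 \text{ is even} \}.
\end{equation}
Changing the signs of coordinates preserves $\Lambda$. So the three coordinate projections $e_i$ are symmetric idempotents in $\End^0(J)$, and $2e_i \in \End(J)$.

Let $A$ be either $J$ or its reduction above an odd prime. Its $2$-adic Tate module is $\Lambda \otimes \Z_2$, compatibly with the $e_i$ and, up to a unit, with the pairings. Suppose that $A$ is decomposable, and let $\varepsilon$ be the symmetric idempotent of a factor $E$ of dimension $1$.

Write $\dagger$ for the Rosati involution. The element $\varepsilon e_i \varepsilon = (e_i\varepsilon)^{\dagger}(e_i\varepsilon)$ of $\End^0(E)$ is symmetric, so it is a rational number $t_i$. By positivity of the Rosati involution we have $t_i \geq 0$, with equality only if $e_i\varepsilon = 0$. Moreover, $2t_i \in \Z$ and $t_1+t_2+t_3 = 1$. So one of the $t_i$ vanishes, say $t_3$.

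Take a basis $u = x + \tau y$, $v = x' + \tau y'$ of $\varepsilon(\Lambda \otimes \Z_2)$ with $\langle u,v \rangle = 1$. Then
\begin{equation}
  t_i = \langle u, e_iv \rangle = x_iy_i' - x_i'y_i .
\end{equation}
Since $e_3\varepsilon = 0$, the third coordinates of $x,y,x',y'$ vanish, and so their other coordinates lie in $\Z_2$. Hence $t_1$ and $t_2$ are integers, say $t_1 = 1$ and $t_2 = 0$. Now the second coordinates vanish as well. This forces $y_1$ and $y_1'$, and hence $t_1$, to be even. This contradiction proves the claim.
\end{example}

\begin{example}\label{ex:940}
Keep the notation of Example \ref{ex:A3}, and let
\begin{equation}
  \alpha = \begin{pmatrix} 0 & 1 & 0 \\ 1 & -2 & 2 \\ -1 & 1 & 2 \end{pmatrix}, \qquad \text{so that} \qquad
  \alpha Q = \begin{pmatrix} 1 & 2 & 1 \\ 2 & -1 & 3 \\ 1 & 3 & 4 \end{pmatrix}.
\end{equation}
The matrix $\alpha Q$ is symmetric, which means that $\alpha Q = Q\alpha^t$. So $\alpha$ preserves $\Z^3 + \tau Q\Z^3$ and defines a symmetric endomorphism of $J(Q,\tau)$.

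The characteristic polynomial of $\alpha$ is $X^3 - 7X + 4$. It is irreducible, with discriminant $940 = 2^2 \cdot 5 \cdot 47$. Since $235 \equiv 3 \bmod 4$ is not a field discriminant, $\Z[\alpha]$ is the ring of integers of a totally real cubic field $F$.

Suppose that $\Delta \equiv 1 \bmod 8$ is prime to $235$. Then $\Oc_F \otimes \Oc_K$ is the ring of integers of $FK$. It acts on $J(Q,\tau)$, and the Rosati involution induces complex conjugation on it. Different fields $K$ give different curves, because $K$ is the center of $\End^0(J(Q,\tau))$. So there are infinitely many curves of genus $3$ with good reduction everywhere and with CM by the maximal order of a sextic CM field containing the fixed cubic field $F$.
\end{example}

\end{document}
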